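# Exact error exponent of optimally controlled quantum gates in a non-Markovian open qubit system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact large-control asymptotics of the logarithm of the globally optimal gate error for a frequency-controlled qubit decaying into a zero-temperature bath. The result holds at every fixed coupling strength, for exponential, Gaussian and hard spectral cutoffs. The optimization separates into a capacity $\kappa$, which depends only on the shape of the control range, and a spectral cost $S$, which depends only on the cutoff and the gating time. For an Ohmic bath with fixed qubit frequency, fixed gating time $t_f$ and control bound $M\to\infty$, we prove
$$\ln(1/\mathcal E^*)\sim\sqrt{8\pi\kappa M/[\omega_cS(\omega_ct_f)]}.$$
The law extends to qubit frequencies that grow in proportion to $M$. In the limit of a narrow relative control range, we evaluate the capacity in terms of the sharp Nikolskii constant of the plane.

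## I. Introduction

Quantum optimal control can exploit the memory of an environment to reduce gate errors. Tai, Lin and Goan [1] applied Krotov iteration to an exactly solvable dissipative qubit [2] with a tunable frequency. They found numerically that weak control mainly repairs the phase, that a larger control range also suppresses dissipation, and that the improvement is insensitive to the coupling strength. A local iteration, however, cannot tell how small the error can be made.

Other work has optimized modulation at weak coupling [3], cancelled errors order by order [4,5], bounded the decoupling error in spin-boson models [6], and bounded the time needed to resist static noise [7]. Recent numerics show that modulation at the qubit frequency can undo qubit–bath dressing [8]. The closest result to ours is that of Khodjasteh, Erdélyi and Viola [9]. For pure dephasing with instantaneous pulses spaced by at least $t_{\min}$, they obtained upper and lower error bounds of the form $e^{-\mathrm{const}/(\omega_ct_{\min})}$, without matching the constants. They also raised the question of continuous control.

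In this paper we find the exponent, including its constant, for the control problem of Ref. [1] with a rapidly decaying spectrum. The lower bound covers every measurable pulse, and the matching pulses are obtained from the exact dynamics.

Several classical ideas enter the proof: Bode's sensitivity integral and Kolmogorov's reverse water-filling [10], harmonic-measure estimates on short arcs [11], entire functions with prescribed zero density [12], moment cancellation [4], and shortening a curve by corrugation [13].

## II. Model and method

### A. Model and exact dynamics

With $\hbar=1$, the Hamiltonian is
$$H=\frac{\omega_0(t)}2\sigma_z+\int\Big[\omega a_\omega^\dagger a_\omega+\sqrt{J(\omega)}\,(\sigma_-a_\omega^\dagger+\sigma_+a_\omega)\Big]d\omega ,$$
where $\omega_0(t)=\omega_0+\epsilon(t)$ and $|\epsilon(t)|\le M$. The bath starts in its vacuum. The excited-state amplitude $u$, with $u(0)=1$, and the one-photon amplitude $b$ obey
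$$i\dot u=\omega_0(t)u+\int\!\sqrt J\,b\,d\omega,\qquad b(\omega,t)=-i\sqrt{J(\omega)}\int_0^te^{-i\omega(t-s)}u(s)\,ds. \tag{1}$$

For a function on $t\ge0$, extended by zero where necessary, write
$$\hat f(\omega)=\int_0^\infty e^{i\omega t}f\,dt,\qquad \tilde f(s)=\hat f(is),\qquad \|f\|_J^2=\int J|\hat f|^2d\omega .$$
Conservation of probability reads
$$|u(t)|^2+\|u1_{[0,t]}\|_J^2=1. \tag{2}$$

The target is a phase gate of angle $\vartheta$. The identity gate has $\vartheta=0$ and the $Z$ gate has $\vartheta=\pi$. The error of Ref. [1] is one eighth of the squared Hilbert–Schmidt distance between the actual and target channels. The actual channel multiplies the coherence by $u(t_f)$ and the excited population by $|u(t_f)|^2$, so
$$\mathcal E=\tfrac14\big[p^2+|u(t_f)-e^{-i\vartheta}|^2\big],\qquad p=\|u1_{[0,t_f]}\|_J^2 . \tag{3}$$
Thus $\mathcal E\ge p^2/4$ always, and $\mathcal E\le p^2/2$ when the final phase is correct. Let $\mathcal E^*$ be the infimum over all admissible pulses.

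We take $J$ bounded and zero for $\omega<0$, with
$$\ln J(\omega)\sim-(\omega/\omega_c)^\beta\quad(\omega\to\infty),\qquad\beta>0 .$$
We also allow a hard cutoff, written $\beta=\infty$, for which $J$ is continuous and positive on $(0,\omega_c)$ and zero beyond. The Ohmic density $2\alpha_o\omega e^{-\omega/\omega_c}$ has $\beta=1$. We put $g^2=\int J$.

### B. Control capacity

For a compact interval $I$, an *$I$-path* is a function $e^{-i\phi(t)}$ with $\phi$ real and Lipschitz and $\dot\phi\in I$ almost everywhere. The *depth* of a function $F(s)$ is $-\limsup_{s\downarrow0}s\ln|F(s)|$. Define
$$\kappa(I)=\sup\{\text{depth of }\tilde u:\ u\text{ is an }I\text{-path on }[0,\infty)\}. \tag{4}$$
No bath appears in this definition. The capacity increases with $I$, and rescaling time gives $\kappa(\lambda I)=\lambda\kappa(I)$ for $\lambda>0$. Set
$$\kappa(\rho)=\kappa([\rho-1,\rho+1]),\qquad \kappa_-(\rho)=\sup_{I\subset(\rho-1,\rho+1)}\kappa(I).$$

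We use the Hankel transform $\mathsf Hf(x)=\int_0^\infty J_0(2\sqrt{xt})f(t)\,dt$, where $J_0$ is the Bessel function. It is a unitary involution of $L^2(0,\infty)$, and
$$\widetilde{\mathsf Hf}(z)=z^{-1}\tilde f(1/z). \tag{5}$$
Hence $\mathsf Hf$ vanishes on $(0,A)$ exactly when $\tilde f=e^{-A/s}\tilde v$ for some $v\in L^2$.

**Lemma 1.** Let $F$ be analytic for $\operatorname{Re}s>0$, with $|F|\le B(1+1/\operatorname{Re}s)$ and depth at least $A'>0$. Then
$$|F(s)|\le2B|s|^{-2}e^{-A'[\operatorname{Re}(1/s)-1]}\qquad\text{for }\operatorname{Re}(1/s)\ge1. \tag{6}$$
If $H_\eta$ has Laplace transform $z^{-1}F(\eta+1/z)$, then $\|H_\eta\|_{L^2(0,A)}\to0$ as $\eta\downarrow0$, for every $A<A'$.

*Proof.* The function $z^{-2}F(1/z)$ is bounded by $2B$ on $\operatorname{Re}z\ge1$ and decays at exponential rate at least $A'$ on the real axis. The Phragmén–Lindelöf theorem [14] gives (6).

On the line $\operatorname{Re}z=R=\eta^{-1/2}$, the point $s=\eta+1/z$ satisfies $|s|\ge\eta$ and $\operatorname{Re}(1/s)\ge R/(1+\eta R)$. Plancherel's theorem gives
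$$\|H_\eta\|^2_{L^2(0,A)}\le\mathrm{const}\cdot\eta^{-4}e^{2AR-2A'R/(1+\eta R)}\to0.\qquad\blacksquare$$

### C. Spectral cost

A loss $p=e^{-L}$ requires suppressing all frequencies up to
$$W=\omega_cL^{1/\beta}.$$
At frequency $Wx$ the required suppression is about $e^{-LQ(x)}$. Here $Q(x)=1-x^\beta$ on $[0,1]$ and $Q=0$ elsewhere, with $Q=1_{[0,1]}$ for a hard cutoff.

Let $\mathsf PQ$ be the Poisson extension of $Q$ to the half-plane $z=x+iy$, $y>0$. Define
$$S(\tau)=\inf\Big\{\int q(x+iy)\,dx:\ q\text{ harmonic},\ \ q\ge\mathsf PQ,\ \ \partial_yq\le\tau\Big\}. \tag{7}$$
The integral does not depend on $y$, and we call it the mass of $q$. Equation (7) is a linear program in which the control range does not appear.

The choice $q=2\operatorname{Re}[iX/(z+iX)]$ with large $X$ shows that $S(\tau)<\infty$. Poisson extensions of smooth, compactly supported majorants of $Q$ have bounded gradient. Therefore, as $\tau\to\infty$,
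$$S(\tau)\downarrow S(\infty):=\int Q=\frac1{1+1/\beta}.$$

## III. Results and discussion

### A. Optimal error and improvement

**Theorem 1.** Fix $J$, $\vartheta$, $\tau>0$, $m>0$ and $\rho\ge0$. Let $L\to\infty$ with
$$t_f=\tau L/W,\qquad M=mWL,\qquad\omega_0/M\to\rho .$$

(a) If $2\pi m\,\kappa(\rho)<S(\tau)$, then $\mathcal E^*>e^{-2L}$ for all large $L$. If $2\pi m\,\kappa(\rho)<S(\infty)$, this holds simultaneously for all gating times $t_f\ge1/M$.

(b) If $2\pi m\,\kappa_-(\rho)>S(\tau)$, then $\mathcal E^*\le e^{-[2-o(1)]L}$.

To describe the capacity, let
$$\mathcal C=4\pi\sup\frac{\|\Psi\|_\infty}{\|\Psi\|_1},$$
where $\Psi$ ranges over integrable functions on $\mathbb R^2$ with Fourier spectrum in the unit disk. This is the normalized sharp Nikolskii constant. It satisfies $1/4\le\mathcal C\le1$, and $\mathcal C\approx0.282$ [15]. The proofs do not use this decimal value.

**Theorem 2.** For every $\rho\ge0$, we have $0<\kappa_-(\rho)\le\kappa(\rho)\le1/\mathcal C$. For $\rho\le1$, also $\kappa_-(\rho)\ge1/15$. The equality $\kappa_-(\rho)=\kappa(\rho)$ holds for every $\rho<1$ and for all but countably many $\rho\ge1$. Finally,
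$$\lim_{\rho\to\infty}\kappa_-(\rho)=\lim_{\rho\to\infty}\kappa(\rho)=\frac2{\pi\mathcal C}\approx2.26 . \tag{8}$$

Whenever $\kappa_-=\kappa$, we may let $m$ approach its threshold from both sides. This includes the case of fixed $\omega_0$, for which $\rho=0$. For an Ohmic bath $\tau=\omega_ct_f$, so at every fixed gating time
$$\boxed{\ \ln\frac1{\mathcal E^*}\sim\sqrt{\frac{8\pi\kappa(\rho)\,M}{\omega_c\,S(\omega_ct_f)}}\ }\qquad(M\to\infty). \tag{9}$$
For any of our cutoffs, optimizing also over $t_f\ge1/M$ gives
$$\ln\frac1{\mathcal E^*}\sim2\Big[2\pi\Big(1+\frac1\beta\Big)\frac{\kappa(\rho)M}{\omega_c}\Big]^{1/(1+1/\beta)}. \tag{10}$$
Equivalently,
$$\frac1{2\pi}\int\ln_+\frac{J(\omega)}{\sqrt{\mathcal E^*}}\,d\omega\sim\kappa(\rho)M. \tag{11}$$
The left side is the reverse water-filling rate of complex Gaussian noise with spectrum $J$. For an Ohmic bath, the coefficient of $\sqrt{M/\omega_c}$ in (10) tends to $\sqrt{32/\mathcal C}\approx10.7$ as $\rho\to\infty$.

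Reference [1] defines the improvement $\mathcal I$ as the decimal logarithm of the ratio of the initial error to the optimized error. For fixed $\omega_0$ and a fixed initial pulse, the largest possible $\mathcal I$ is asymptotic to the right side of (9) divided by $\ln10$. This does not depend on $\alpha_o$, which proves an asymptotic form of the insensitivity observed there.

For the proofs we measure time in units of $1/M$. The gating time, band edge and spectral density become
$$T=m\tau L^2,\qquad w=\frac1{mL},\qquad J_M(\omega)=\frac{J(M\omega)}M,$$
and $\|\cdot\|_J$ now refers to $J_M$. Note that $wT=\tau L$. Since $\ln M=o(L)$, the assumptions on $J$ give
$$L^{-1}\ln J_M(wx)\to Q(x)-1\quad\text{locally uniformly on }(0,1), \tag{12}$$
$$L^{-1}\ln J_M(wx)\le Q(x)-1+o(1)\ \text{ uniformly on }[0,2],\qquad\int_{2w}^\infty J_M\le e^{-L}. \tag{13}$$

### B. Limit on improvement

We prove Theorem 1(a). If its conclusion fails, there is a sequence $L\to\infty$ of pulses with $p\le3e^{-L}$.

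The bath term in (1) is at most $g/M$. Along a subsequence, therefore, $T\to T_\infty\in[1,\infty]$ and $u$ converges locally uniformly on $[0,T_\infty)$ to a $[\rho-1,\rho+1]$-path $u_\infty$. Put
$$F(\omega)=\int_0^Te^{i\omega t}\Big[\frac{\sin(t/L^2)}{t/L^2}\Big]^2u(t)\,dt .$$
In the upper half-plane $|F|\le\min(2L^2,1/\operatorname{Im}\omega)$. Also $F(is)\to\tilde u_\infty(s)$ for $s>0$.

On the real axis, $F$ is an average of $\hat u$ over an interval of length $4/L^2$, with probability density at most $L^2/2$. Equations (3) and (12) then give
$$\ln|F(wx)|\le-\tfrac L2[Q(x)-o(1)],\qquad0<x<1 .$$
Let $q_L$ be the Poisson extension of the nonnegative function $\frac2L\ln[2L^2/|F(wx)|]$. By subharmonicity,
$$\ln|F(wz)|\le\ln(2L^2)-\tfrac L2q_L(z). \tag{14}$$
By Harnack's theorem, a subsequence of $q_L$ converges locally uniformly to a harmonic function $q$ or to $+\infty$. Fatou's lemma gives $q\ge\mathsf PQ$.

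Fix $y,X>0$ and $0<s<1$. Apply the Poisson inequality for $\ln|F|$ at the point $is$, in the disk of radius one centered at $i(1+wy)$. Split the boundary into two parts.

On the bottom arc $|\operatorname{Re}\omega|\le wX$, we have $\omega/w=x+iy+O(w)$, and the Poisson kernel tends to $(2-s)/(2\pi s)$. There we use (14), with $Lw=1/m$ and $w\ln L\to0$. On the rest of the circle we use $|F|\le1/(1-\cos\theta)$, where $\theta$ is the angle from the bottom. In the limit,
$$\ln|\tilde u_\infty(s)|\le-\frac{2-s}{4\pi ms}\int_{-X}^Xq(x+iy)\,dx+\int_{-\pi}^{\pi}P_s(\theta)\ln_+\frac1{1-\cos\theta}\,d\theta , \tag{15}$$
where $P_s$ is the Poisson kernel of the limiting disk.

We have $sP_s\le1/\pi$, and $sP_s\to0$ for $\theta\ne0$ as $s\downarrow0$. By dominated convergence, the last term is $o(1/s)$.

Since $\tilde u_\infty\not\equiv0$, the function $q$ is finite. Equation (15) gives $\tilde u_\infty$ positive depth, which a nonzero entire function cannot have. Hence $T_\infty=\infty$. Letting $X\to\infty$ and using (4), we obtain
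$$\int q(x+iy)\,dx\le2\pi m\,\kappa(\rho).$$
The left side is at least $S(\infty)$. We have used only $T\ge1$, so the assertion for arbitrary gating times follows.

Now let $wT=\tau L$. The outer factor $F_o$ of $F$ is again entire with spectrum in $[0,T]$. The function $e^{-iT\omega/2}F_o$ has exponential type and no zeros in the upper half-plane. Its modulus there is at least its modulus at the conjugate point. By its Hadamard product, such a function has modulus nondecreasing in $\operatorname{Im}\omega>0$ [14, Chap. 7].

Because $q_L(z)=\frac2L\ln[2L^2/|F_o(wz)|]$, it follows that $\partial_yq_L\le\tau$. Thus $q$ is admissible in (7), and $S(\tau)\le2\pi m\kappa(\rho)$. This proves (a). $\blacksquare$

### C. Suppression of dissipation

We prove Theorem 1(b). We first build a signal with small loss, ignoring the constraints. We then find a path that imitates it at low frequencies, and finally correct that path to an exact solution of (1).

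Choose a nondegenerate interval $I\subset(\rho-1,\rho+1)$ and an $I$-path $u_\infty$ with $u_\infty(0)=1$, whose transform has depth at least $A'>S(\tau)/(2\pi m)$. Fix a nonzero $\nu\in I$ and a tolerance $\delta>0$. Write
$$u_\eta=e^{-\eta t}u_\infty,\qquad f^\#(t)=e^{-i\vartheta}\overline{f(T-t)} .$$
The reflection $\#$ acts on functions on $[0,T]$. It preserves $I$-paths and $\|\cdot\|_J$.

Constants $C$ depend only on $I,\nu,m,\tau$. Small parameters $\ell,\gamma,\eta$ will be fixed in that order, before $L\to\infty$.

**Lemma 2 (target signal).** Given $\gamma>0$, for every small enough $\eta$ and then all large $L$, there is a function $Y_1$ supported in $[0,T]$ with
$$\|Y_1-u_\eta\|_2\le\gamma,\qquad\|Y_1\|_J^2\le e^{-(1-2\delta)L}.$$

*Proof.* Take $q$ admissible in (7) with mass below $2\pi mA'$, and put
$$q_1(z)=q\big(\lambda+(1-2\lambda)z+2i\mu\big).$$
For small $\lambda>0$, and then small $\mu>0$, we have $q_1\ge Q-\delta$ on the real axis. Also $\partial_yq_1\le(1-2\lambda)\tau$, and $q_1$ has mass $2\pi mA$ with $A<A'$. We can write $q_1=\operatorname{Re}G$, where
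$$G(z)=\frac i\pi\int\frac{d\mathfrak m(x)}{z+2i\mu-x}$$
and $\mathfrak m$ is a positive measure of that mass.

We now replace $e^{-LG/2}$ by an entire function. With $\tau_1=(1-\lambda)\tau$, define
$$\Phi(x)=\tfrac L2[\tau_1x+\operatorname{Im}G(x-i\mu)],\qquad\sigma=\Big\lfloor\frac\Phi\pi\Big\rfloor-\frac\Phi\pi+\frac12,\qquad K(z)=\int\frac{\sigma(x)\,dx}{z-x}.$$
The Cauchy–Riemann equations give $\Phi'\ge\lambda\tau L/2$. Both $\sup\Phi'$ and $\int|\Phi''|$ are $O(L)$.

As a function of $\Phi$, $\sigma$ is periodic with mean zero. Integration by parts shows that its primitive in $x$ is $O(1/L)$. A second integration by parts gives $K(z)=O(1/(Ly))$ for $y>0$.

For fixed $L$, $\operatorname{Re}K$ is also bounded above near the real axis. To see this, integrate the part $|x-\operatorname{Re}z|\le1$ by parts against $\ln|z-x|$. It contains $O(L)$ jumps of $\sigma$, all positive, and a bounded smooth density.

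Consider
$$V(z)=i\exp\big\{K(z)-\tfrac L2[i\tau_1z+G(z-i\mu)]\big\}.$$
Since $\operatorname{Im}K(x+i0)=-\pi\sigma(x)$, the boundary values of $V$ are real, with simple zeros at the jumps. Schwarz reflection makes $V$ entire, with $|V|\le\mathrm{const}(L)\,e^{\tau_1L|y|/2}$. Consequently
$$N(wz)=\exp\big[K(z+i\mu)-\tfrac L2G(z)\big]=-ie^{i\tau_1L(z+i\mu)/2}V(z+i\mu)$$
defines an entire function $N$ with spectrum in $[0,(1-\lambda)T]$. It satisfies:

- $|N|\le1+o(1)$ in the closed upper half-plane;
- $|N(wx)|^2\le2e^{-L[Q(x)-\delta]}$ for real $x$;
- $N(\omega)\to e^{-iA/\omega}$ for $\operatorname{Im}\omega>0$.

By Lemma 1 and (5), for small $\eta$ there is a compactly supported $v\in L^2(0,\infty)$ such that the signal with transform $e^{-iA/\omega}\hat v$ lies within $\gamma/2$ of $u_\eta$. Define $\hat Y_1=N\hat v$. The Paley–Wiener theorem places the support of $Y_1$ in $[0,T]$ for large $L$.

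The functions $N\hat v$ converge weakly in the Hardy space to $e^{-iA/\omega}\hat v$. Their norms are asymptotically at most the norm of this limit, so they converge strongly. This gives the first estimate. The second follows from (13) and $|\hat v|\le\|v\|_1$. $\blacksquare$

Let $\Pi$ be the orthogonal projection in $L^2(0,T)$ onto polynomials of degree below $n=\lceil10(1+\tau)L\rceil$. For $|\omega|\le2w$, the Taylor remainder of $e^{i\omega t}$ about $T/2$ is at most $(\tau L)^n/n!\le e^{-L}$. Together with (13), this gives
$$\Pi f=0\quad\Longrightarrow\quad\|f\|_J^2\le2e^{-L}\|f\|_1^2\qquad\text{for large }L. \tag{16}$$

Since $n^2/T\le C$, every such polynomial $h$ satisfies
$$\|h\|_\infty\le C_0\|h\|_2,\qquad\int_{t_0}^{T-t_0}|h''|\,dt\le\frac{C\|h\|_2}{\sqrt{1+t_0}}\quad(0\le t_0\le T/2). \tag{17}$$
Indeed, expansion in Legendre polynomials gives $\|h\|_\infty\le nT^{-1/2}\|h\|_2$ and $\|t(T-t)h''\|_2\le n^2\|h\|_2$. Cauchy–Schwarz then treats $t_0\ge1$, and Markov's inequality treats the two remaining unit intervals.

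**Lemma 3 (approximate path).** Given small $\gamma>0$, for every small enough $\eta$ and then all large $L$, there are an $I$-path $u_1$ and a function $d_1$ on $[0,T]$ such that
$$u_1(0)=1,\quad u_1(T)=e^{-i\vartheta},\quad|d_1|\le C\gamma,\quad\|\Pi(u_1-d_1-u_\eta-u_\eta^\#)\|_2\le C\gamma .$$
Outside two end zones whose length is independent of $L$, we have $d_1=0$ and $u_1=\mathrm{const}\cdot e^{-i\nu t}$.

*Proof.* Let $\Lambda\ge\gamma^{-4}$ be a multiple of $2\pi/|\nu|$. Take $t_0=\Lambda^4/\gamma^2$ and $\eta\le\gamma/(3t_0)$. Let $\chi=e^{-\eta t}1_{[0,t_1]}$, where $t_1>3t_0$ is a multiple of $1/\gamma$ so large that $\|\chi-e^{-\eta t}\|_2\le\gamma$.

Divide $[0,t_1]$ into blocks of length $1/\gamma$, and mark every block that meets $[0,2t_0]$. Sort the others into $O(\gamma^{-2})$ classes, within each of which the block averages of $u_\infty$ differ by at most $\gamma$. In each class, mark blocks so that their running count equals the integer part of the running sum of the values of $\chi$ at block starts.

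On a marked block set $u_1=u_\infty$. On an unmarked block rotate at frequency $\nu$, and use the last $2\pi/|I|$ time units to rejoin $u_\infty$. This is possible because constant frequencies in $I$ produce every phase in that time.

After $t_1$, make one more phase adjustment and continue at frequency $\nu$, so that $u_1(T/2)=e^{-i\vartheta/2}$. Extend to $[0,T]$ by $u_1=u_1^\#$.

Put $f=u_1-\chi u_\infty-(\chi u_\infty)^\#$. Within $2t_0$ of either end, $|f|\le\gamma$. The integral of $f$ over any interval of length at most $\Lambda$ is $O(\gamma\Lambda)$. Indeed, rounding contributes $O(1/\gamma)$ per class, each complete block contributes a further $O(1)$, and the incomplete blocks and the free rotation contribute $O(1/\gamma)$.

Let $f_0=f1_{[2t_0,T-2t_0]}$, and let $\langle\cdot\rangle$ be the centered moving average of length $\Lambda$. Then $d_1=f-f_0+\langle f_0\rangle$ has the stated size and support. For $h$ in the range of $\Pi$, Eq. (17) gives
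$$\Big|\int\bar h\,(f-d_1)\Big|=\Big|\int f_0\,(\bar h-\langle\bar h\rangle)\Big|\le2\Lambda^2\int_{t_0}^{T-t_0}|h''|\le C\gamma\|h\|_2 .$$
Replacing $\chi u_\infty$ by $u_\eta$ at both ends costs at most $2\gamma$. $\blacksquare$

The next lemma says that a small phase corrugation can imitate any sufficiently small complex perturbation of a slightly shrunken path.

**Lemma 4 (corrugation).** There is an absolute constant $c>0$ such that the following holds for small $\ell$. Let $u_1$ be an $I$-path on a cell of length between $\ell$ and $2\ell$. Let $r,d$ be functions on the cell with $|r-1|\le c\ell^3$ and $|d|\le c\ell^3$. Then there is a real $\varphi$, vanishing at both ends of the cell, such that
$$\xi=ru_1e^{i\varphi}-(1-\ell^3)u_1-d$$
is orthogonal to $1$ and $t$, and
$$|\xi|\le C\ell^{3/2},\qquad|\dot\varphi|\le C\ell^{1/2}.$$
The function $\varphi$ depends continuously on $(r,d)$ in the uniform norm.

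*Proof.* Rescale the cell to $0\le x\le1$ and remove a constant phase, so that $u_1=1+O(\ell)$. On each of $[0,\frac14]$ and $[\frac34,1]$, choose a real combination $\varphi_j$ of the first five sine modes such that
$$\int u_1\varphi_j=\int xu_1\varphi_j=0,\qquad\int\varphi_j^2=2 .$$
This is possible because there are only four real linear conditions. Extend $\varphi_j$ by zero. For complex $z_1,z_2$ with positive real parts, set
$$\varphi=\sum_{j=1}^2\Big[\ell^{3/2}\sqrt{\operatorname{Re}z_j}\;\varphi_j-\tfrac12\ell^3(\operatorname{Im}z_j)\varphi_j^2\Big].$$

Expand $e^{i\varphi}$ and divide the two moment conditions by $\ell^3$. With $x_j=\frac12\int x\varphi_j^2$, they become
$$z_1+z_2=1+O(c)+O(\ell),\qquad x_1z_1+x_2z_2=\tfrac12+O(c)+O(\ell).$$
Because $x_1\in[0,\frac14]$ and $x_2\in[\frac34,1]$, the unperturbed solution has both entries in $[\frac13,\frac23]$.

The $O(c)$ terms have absolute constants and do not depend on $z$. On the polydisk of radius $1/6$ about the unperturbed solution, the remaining terms and their first derivatives are $O(\ell)$. The contraction principle gives a solution that depends continuously on the data. The size bounds follow from the formula for $\varphi$. $\blacksquare$

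*Completion of the proof.* Put $Y=Y_1+Y_1^\#$. Consider the compact convex set of pairs $(r,h)$ such that

- $r$ is real and 1-Lipschitz on $[0,T]$, with $1-c\ell^3\le r\le1$;
- $h$ lies in the range of $\Pi$, with $\|h\|_2\le c\ell^3/(2C_0)$.

Divide $[0,T]$ into cells. For $\gamma$ small compared with $\ell^3$, Lemma 4 applies on each cell with $d=-(1-\ell^3)d_1-h$. It gives a Lipschitz function
$$u=ru_1e^{i\varphi}=(1-\ell^3)(u_1-d_1)-h+\xi . \tag{18}$$
Define a new pair by
$$h_{\rm new}=\Pi\big[(1-\ell^3)(u_1-d_1-Y)+\xi\big],\qquad r_{\rm new}(t)=\sqrt{1-\|u1_{[0,t]}\|_J^2}.$$

We check that this pair lies in the same set. The two vanishing moments on each cell, together with (17), give $\|\Pi\xi\|_2\le C\ell^{7/2}$. By Lemmas 2 and 3,
$$\|h_{\rm new}\|_2\le C(\gamma+\ell^{7/2})\le c\ell^3/(2C_0)$$
for small $\ell$ and then small $\gamma$.

For $r_{\rm new}$, Eq. (18) writes $u$ as the sum of a tone of frequency $\nu$, the function $\xi$, and a function whose $L^2$ norm is bounded independently of $L$. Restrict each part to $[0,t]$.

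The third part has $J$-norm $O(M^{-1/2})$, by Plancherel's theorem and the boundedness of $J$. The transforms of the first two are $O(1+w^2T)=O(1)$ on $[0,2w]$, where we use the vanishing moments of $\xi$, and they are $O(T)$ elsewhere. Equation (13) and $\int J_M=g^2/M^2$ now give $\|u1_{[0,t]}\|_J\to0$, uniformly in $t,r,h$. This norm is $(g/M)$-Lipschitz in $t$. Hence $r_{\rm new}$ is admissible for large $L$.

The map is continuous, so Schauder's theorem supplies a fixed point. There, Eq. (2) holds, $u(0)=1$, and $u(T)$ has exactly the target phase.

Define $b$ by the second equation of (1), and define $\omega_0(t)$ by solving the first equation for it. Then
$$0=\frac d{dt}\big(|u|^2+\|b\|_2^2\big)=2|u|^2\operatorname{Im}\omega_0(t),$$
so this control is real. It differs from the instantaneous frequency of $u_1$ by at most $C\ell^{1/2}+O(g/M)$. Since $I$ lies strictly inside the limiting control range, the control is admissible for small $\ell$ and large $L$.

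Finally, $h_{\rm new}=h$ means that $\Pi[u-(1-\ell^3)Y]=0$. Equation (16) and Lemma 2 yield
$$p=\|u\|_J^2\le8e^{-(1-2\delta)L}+O(T^2e^{-L}).$$
Since $\mathcal E\le p^2/2$ and $\delta$ is arbitrary, (b) follows. $\blacksquare$

### D. Value of the capacity

We prove Theorem 2. Let $P=\mathsf H1_{(0,1)}\mathsf H$, and let $k$ be the Hankel transform of $1_{(0,1)}$. For $\psi$ in the range of $P$,
$$\psi(0)=\int k\psi,\qquad\|\psi\|_\infty\le\|\psi\|_2,\qquad\|\psi'\|_\infty\le\|\psi\|_2 .$$
The functions $\psi(|\mathbf x|^2)$ are exactly the radial $L^2$ functions on the plane with spectrum in the disk of radius 2. Translation, rotational averaging and rescaling give
$$\mathcal C=\sup_\psi|\psi(0)|/\|\psi\|_1 . \tag{19}$$

*Upper bounds.* Let $u=e^{-i\phi}$ be a $[\nu-\Delta,\nu+\Delta]$-path with $u(0)=1$, whose transform has depth at least $A'>1$. Put $f=i(\dot\phi-\nu)u$. Then $|f|\le\Delta$ and
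$$1-\tilde f(s)=(s+i\nu)\tilde u(s).$$
Lemma 1, applied to $1-\tilde f$, shows that $\mathsf H(e^{-\eta t}f)\to1$ in $L^2(0,1)$. Thus $\int\psi e^{-\eta t}f\to\psi(0)$, and (19) gives $\mathcal C\le\|f\|_\infty\le\Delta$. By scaling, $\kappa(\rho)\le1/\mathcal C$.

Now take such paths with $\nu\to\infty$, keeping $\Delta$ and $A'$ fixed. Over one period $2\pi/\nu$, the path rotates uniformly up to an error $O(1/\nu)$. The mean of $|\cos|$ is $2/\pi$, so any weak-$*$ limit $f_\infty$ satisfies $|f_\infty|\le2\Delta/\pi$.

The bound (6) is uniform in $\nu$ and passes to $1-\tilde f_\infty$. The preceding argument gives $\mathcal C\le2\Delta/\pi$. By scaling, $\limsup_{\rho\to\infty}\kappa(\rho)\le2/(\pi\mathcal C)$.

*Lower bounds.* Let $u_0=e^{-i\nu t}$ with $\nu>0$. We look for a path
$$u=u_0e^{i\varphi},\qquad\varphi=\varphi_0+2\operatorname{Im}(\bar u_0h),\qquad h=Ph,$$
where $\varphi_0$ is real, Lipschitz and compactly supported.

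In the sense of (5), $\mathsf Hu_0=e^{ix/\nu}/(i\nu)$. Let $k_\nu$ be the Hankel transform of the restriction of this function to $(0,1)$. Then $\|k_\nu\|_2=1/\nu$, and $\nu k_\nu\to-ik$ as $\nu\to\infty$. The condition $\mathsf Hu=0$ on $(0,1)$ implies depth at least one, and is equivalent to
$$h=-k_\nu-P(iu_0\varphi_0)+P(u_0^2\bar h)-P\big[u_0(e^{i\varphi}-1-i\varphi)\big]. \tag{20}$$

Weber's integral [16] is
$$\int_0^\infty e^{-st}J_0(2\sqrt{xt})J_0(2\sqrt{x't})\,dt=s^{-1}e^{-(x+x')/s}I_0(2\sqrt{xx'}/s).$$
As $s\to2i\nu$ its modulus is at most $1/(2\nu)$. Therefore $\|P(u_0^2\bar h)\|_2\le\|h\|_2/(2\nu)$.

First take $\varphi_0=0$ and $\nu=10$. On the ball $\|h\|_2\le0.2$, the right side of (20) has norm at most $0.1+0.01+0.08<0.2$. Its Lipschitz constant is at most $0.05+0.8<1$. The fixed point has $|\dot\varphi|\le2(\nu+1)(0.2)=4.4$. Hence $\kappa([5.6,14.4])\ge1$, which gives $\kappa_-(\rho)\ge1/15$ for $\rho\le1$.

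Next fix $\delta>0$. By (19) and the Hahn–Banach theorem, there is a real, smooth, compactly supported $f$ with
$$|f|\le\mathcal C,\qquad\|Pf-k\|_2<\delta/2 .$$
Let $\operatorname{tri}(x)$ be the $2\pi$-periodic function equal to $\pi/2-|x|$ on $[-\pi,\pi]$. Its first complex Fourier coefficient is $2/\pi$. Set
$$\varphi_0(t)=\frac\pi{2\nu}f(t)\operatorname{tri}(\nu t).$$

As $\nu\to\infty$, the function $\nu u_0\varphi_0$ converges weakly to $f$. The operator $P$ is compact on functions supported in a fixed bounded interval. Hence
$$\nu\big[k_\nu+P(iu_0\varphi_0)\big]\to i(Pf-k)\quad\text{in }L^2 .$$
On the ball $\|h\|_2\le\delta/\nu$, the other two terms of (20) are $O(\nu^{-2})$, with Lipschitz constant $O(1/\nu)$. A fixed point therefore exists for all large $\nu$, and it satisfies
$$|\dot\varphi|\le\pi\mathcal C/2+2\delta+o(1).$$
Scaling gives $\liminf_{\rho\to\infty}\kappa_-(\rho)\ge2/(\pi\mathcal C)$, which proves (8). Every interval $(\rho-1,\rho+1)$ contains a rescaled narrow window of this kind, so $\kappa_-(\rho)>0$.

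*Equality of the capacities.* If $\rho<1$, multiplying $[\rho-1,\rho+1]$ by any $0<\lambda<1$ places it inside its own interior. Hence $\kappa_-\ge\lambda\kappa$, and $\kappa_-=\kappa$.

For $\rho>0$, the function $\kappa(\rho)/\rho=\kappa([1-1/\rho,1+1/\rho])$ is monotone, and $\kappa_-(\rho)/\rho$ is its right-hand limit. They can differ at only countably many points. $\blacksquare$

## IV. Discussion and conclusion

We have found the exact error exponent of globally optimal identity gates, $Z$ gates and other phase gates in the dissipative qubit model of Ref. [1]. The nonlinear control constraint enters through the single number $\kappa$. The bath and the gating time enter through the linear program (7). When the gating time is free, the optimum is reached where the water-filling rate of the noise equals $\kappa M$. The coupling strength affects the pulse but not the exponent.

Some questions remain. At finite $\rho$ we have a variational formula and bounds for $\kappa$, but no closed form. The explicit value (8) applies when $\rho\to\infty$ after $M\to\infty$. We have not excluded a countable set of $\rho\ge1$ at which the two thresholds in Theorem 1 differ.

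The results are asymptotic, and we give no estimate of how large $M$ must be. The pulses use knowledge of $J$ and are limited in amplitude but not in bandwidth. Lorentzian tails, finite temperature and counter-rotating couplings lie outside the theorem.
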